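\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tv}[1]{\lVert#1\rVert_{\mathrm{TV}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Main theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Eigenvalues, chambers, and mixing times on finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give matching upper and lower bounds for the mixing time of an
arbitrary random walk on a finite transitive transformation monoid.
The bounds are multiples of a sum of two terms: the relaxation time
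computed from the irreducible representations, and the mixing time of
a walk on ``chambers''.  They differ by a factor that is logarithmic
in the number of chambers, plus a quantity depending only on the group
in the minimal ideal.  That quantity is polylogarithmic in the order
of the group if the group is solvable.  For unions of groups the
chamber term can be dropped.  The main step determines the coalescence
time of any independent, identically distributed random maps of an
$n$-set, up to a factor of order $\log n$, which is best possible.
For particles driven by common noise through maps with fixed points,
we show that the coalescence and mixing times agree up to a factor
independent of the number of particles.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The eigenvalues of a reversible Markov chain give its mixing time to
within a logarithmic factor.  Random walks on semigroups are seldom
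reversible, and semigroup algebras are seldom semisimple, so it is not
clear how much representation theory can say about their convergence.
Brown~\cite{Br}, building on \cite{BHR,BD}, showed that for
left-regular bands it says a great deal.  The irreducible
representations yield the eigenvalues, and the eigenvalues bound the
time needed for coupling.

Diaconis~\cite{Di} asked how far these methods can be taken.  The
computation of eigenvalues has since been extended to much larger
classes of monoids \cite{ASST,St}, and so has the coupling bound
\cite{ASST,RS}.  In this generality, however, the link between the two
is lost: a walk can be very slow although its only eigenvalues are $0$
and~$1$.  We show here that one further quantity restores the link.

\subsection{Random walks on monoids}\label{sub:walks}

Let $S\ne\{1\}$ be a finite monoid, and let $w$ be a probability
distribution whose support generates $S$ as a monoid.  We regard $w$
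as an element of the algebra~$\CC S$.  If $x_1,x_2,\dots$ are
independent picks from~$w$, then
\[
z_m=x_m\cdots x_2x_1
\]
has distribution~$w^m$.  We assume that $w^m$ converges to a
limit~$w^\infty$, as it does whenever the identity has positive
weight.  The \emph{mixing time} $\tau(S)$ is the least $m\ge1$ with
$\tv{w^m-w^\infty}\le1/4$.  If $S$ consists of maps of a set to
itself, then $\tau(S)$ measures the convergence of the joint motion of
all the points.

Let $\lambda<1$ be the largest modulus of an eigenvalue other than~$1$
of left multiplication by $w$ on~$\CC S$, with $\lambda=0$ if there is
none.  The \emph{relaxation time} is
\[
\trel=\frac1{1-\lambda}.
\]
A composition series of $\CC S$ shows that $\trel$ can be computed from
the irreducible representations of $S$ alone.

Fix a minimal left ideal $L$ of~$S$.  A maximal subgroup $G$ of the
minimal ideal acts freely on $L$ from the right, and we call the
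orbits \emph{chambers}.  The monoid acts from the left on the set
$\C=L/G$ of chambers, so $w$ drives a Markov chain on~$\C$.  We write
$\tau(\C)$ for its mixing time.  The next three examples show what can
be expected of these quantities.

\subsection{Example: Left-regular bands}\label{sub:lrb}

Here $G$ is trivial, and $\C=L$ is the set of chambers in the sense
of~\cite{Br}.  The eigenvalues are sums $\lambda_X$ of weights,
indexed by a lattice.  Theorem~0 of~\cite{Br} bounds the probability
that $z_m$ is not yet a chamber by a sum of powers~$\lambda_X^m$.
Thus $\tau(S)$ is at most of order $\trel\log\abs S$.

\subsection{Example: A counter}\label{sub:counter}

Let $S$ be generated by two maps of $\{0,\dots,n-1\}$, the map
$i\mapsto\min(i+1,n-1)$ with weight $1-1/n$ and the constant~$0$ with
weight~$1/n$.  The chambers are the $n$ constant maps, and
$\abs S\le2n$.  Every product of $n-1$ generators is constant, so
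$w^n=w^{n-1}$ and $\trel=1$.  But for $m<n/2$ the chains started at
$0$ and at $n-1$ are at total variation distance $(1-1/n)^m>1/2$ after
$m$ steps.  Hence $\tau(S)\ge\tau(\C)\ge n/2$, and the eigenvalues
give no sign of it.

\subsection{Example: A shift register}\label{sub:shift}

Let $A$ be a nilpotent Jordan block of size~$r$ over~$\mathbb F_2$.
Let $w$ be uniform on the maps $\xi\mapsto A\xi+\eta$, where
$\eta\in\mathbb F_2^r$.  Again the chambers are the constant maps and
$\trel=1$.  This time $\tau(\C)=1$.  But $z_m$ is constant only for
$m\ge r$, so $\tau(S)=r=\log_2\abs\C$.

\subsection{The main result}\label{sub:main}

The last two examples display essentially all that can go wrong.

\begin{main}[Informal statement]
Suppose that $S$ acts faithfully on~$L$, as is the case for every
transitive transformation monoid.  Then $\tau(S)$ equals
\[
\trel+\tau(\C)
\]
up to a factor of order $\log\abs\C+\kappa(G)$.  Here $\kappa(G)$
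depends only on~$G$, and it is polylogarithmic in $\abs G$ if $G$ is
solvable.  If $S$ is a union of groups, then $\tau(S)$ equals $\trel$
up to a factor of order $\kappa(G)\log\abs S$.
\end{main}

The precise statement is Theorem~\ref{t:main}.  Nothing is assumed
about symmetry, reversibility, diagonalizability, or the size of the
weights.  The theorem is an estimate of orders of magnitude, and it
does not locate a cutoff.  For nonsolvable $G$ we obtain only a
polynomial bound on~$\kappa(G)$.

\subsection{Coalescence}\label{sub:earlier}

The heart of the proof is a result about arbitrary random maps of an
$n$-set.  Let $T$ be the first time at which their composition is
constant.  This has the same law as the number of steps needed for
coupling from the past \cite{PW,GH}, and it is the time that appears
in the bounds of \cite{BD,Br,ASST,RS}.  Theorem~\ref{t:coal} says
that, up to a factor of order $\log n$, the mean of $T$ is the
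\emph{mixing} time of one point plus the \emph{relaxation} time of a
pair of points.

The closest earlier results known to us are the following.  Propp and
Wilson~\cite{PW} compared $T$ with the mixing time for
order-preserving maps of a poset with least and greatest elements.
They lose only the logarithm of the length of the longest chain, so
their bound is better than ours where it applies.  Burdzy and
Kendall~\cite{BK} compared the asymptotic exponential rate of a
coupling with the spectral gap.  When $G$ is nontrivial,
Rhodes~\cite[Section~5.1]{Rh} has proposed an upper bound consisting
of an absorption term and a group term.  Mehta and Schulman~\cite{MS}
showed that eigenvalues control the expansion of a general
nonreversible chain only up to a power of the number of states.

\subsection{Organization of the paper}

Section~\ref{s:kernel} collects the facts about minimal ideals that we
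need, and Section~\ref{s:statement} states the theorems.  We prove the
coalescence theorem in Section~\ref{s:coal} by an entropy argument.
Section~\ref{s:cover} passes from $\C$ to~$L$ by an argument about
singular values, and Section~\ref{s:proof} completes the proof of the
main theorem.  Section~\ref{s:particles}, on systems of many
particles, can be read directly after Section~\ref{s:statement}.

\subsection*{Convention}

From now on logarithms are to base~$2$, and $\tv{\cdot}$ is half the
$\ell^1$-norm.  We have not tried to optimize constants.

\section{Kernels and chambers}\label{s:kernel}

\subsection{Actions}

Let $\Omega$ be a finite set on which $S$ acts from the left.  The walk
on $\Omega$ goes from $a$ to $xa$ with probability~$w_x$.  If it has a
unique stationary distribution~$\pi$, we put
\[
\delta_\Omega(m)=\max_a\tv{w^ma-\pi},
\]
and we let $\tau(\Omega)$ be the least $m\ge1$ with
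$\delta_\Omega(m)\le1/4$.  The function $\delta_\Omega$ is
nonincreasing, and
\begin{equation}\label{e:submult}
\delta_\Omega(j\,\tau(\Omega))\le2^{-j};
\end{equation}
see \cite[Chapter~4]{LP}.  Since $\pi=w^\infty a$ for every~$a$, we
have $\tau(\Omega)\le\tau(S)$.

An eigenvalue of $w$ on any $\CC S$-module is a root of the minimal
polynomial of $w$ in~$\CC S$.  It is therefore either equal to~$1$ or
of modulus at most~$\lambda$.

\subsection{The kernel}

We use the following standard facts \cite{CP,St}.  The monoid $S$ has
a unique minimal two-sided ideal~$K$, its \emph{kernel}.  The minimal
left ideal $L$ has the form $Se$ for an idempotent $e\in K$, we have
$K=LS$, and $G=eL=eSe$ is a group with identity~$e$.

Right multiplication by $G$ commutes with the action of $S$ on~$L$.
It is free, since $ag=a$ implies $(ea)g=ea$ and $ea\in G$.  As $Sa=L$
for all $a\in L$, the walks on $L$ and on $\C=L/G$ are irreducible.

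If $S$ is a monoid of maps acting transitively on a set~$\Omega$, then
$Lb=\Omega$ for every $b\in\Omega$.  It follows that $S$ acts
faithfully on~$L$.

\begin{lemma}\label{l:constant}
Every element of $K$ acts on $\C$ as a constant map.  If $S$ acts
faithfully on~$L$, then no other element does.
\end{lemma}

\begin{proof}
The set $eL=G$ is a single chamber, and $K=SeS$.  This proves the
first assertion.  Suppose now that $zL\subseteq aG$, where $a\in L$.
Put $g=ea\in G$ and $f=ag^{-1}\in K$.  Then $fa=ag^{-1}ea=a$, so $f$
fixes $aG$ pointwise.  Thus $fz$ and $z$ act in the same way on~$L$,
and faithfulness gives $z=fz\in K$.
\end{proof}

\subsection{First bounds}

Let $T_K$ be the least $m\ge0$ with $z_m\in K$.

\begin{lemma}\label{l:first}
We have $\trel\le2\tau(S)$ and $\tau(S)\le8\,\E T_K+3\tau(L)$.
\end{lemma}

\begin{proof}
Put $\tau=\tau(S)$.  Left multiplication by $w^\tau-w^\infty$ has norm
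at most $1/2$ on $\ell^1(S)$, and $w^\infty$ annihilates every
eigenvector whose eigenvalue is not~$1$.  Hence
$1/2\ge\lambda^\tau\ge1-\tau(1-\lambda)$, which is the first
inequality.

For the second, write $w^{t+u}-w^\infty=(w^u-w^\infty)w^t$.  An element
$y\in K$ has the form $as$ with $a\in L$ and $s\in S$.  Right
multiplication by $s$ does not increase the $\ell^1$-norm, so
$\tv{(w^u-w^\infty)y}\le\delta_L(u)$.  Therefore
\[
\tv{w^{t+u}-w^\infty}\le\Pr\{T_K>t\}+\delta_L(u).
\]
Both terms are at most $1/8$ for $t=\lfloor8\,\E T_K\rfloor$ and
$u=3\tau(L)$.
\end{proof}

\section{Statement of the theorems}\label{s:statement}

Given a subnormal series $G=U_0\rhd U_1\rhd\dots\rhd U_\ell=1$, let
$d_i$ be the largest degree of an irreducible complex representation
of $U_{i-1}/U_i$.  Define
\[
\kappa(G)=\log(2\abs G)\cdot\min\prod_{i=1}^{\ell}\bigl(2^{13}d_i^6\bigr),
\]
the minimum being taken over all such series.  Thus $\kappa(G)=1$ if
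$G$ is trivial.  The series of length one shows that
$\kappa(G)\le2^{13}\abs G^3\log(2\abs G)$ for every~$G$.  By a theorem
of Glasby~\cite{Gl}, a solvable group of composition length $c\ge1$
has derived length at most $3\log c+O(1)$.  Since $c\le\log\abs G$,
the derived series gives
\[
\kappa(G)=O\bigl((\log2\abs G)^{40}\bigr)\qquad\text{for solvable }G.
\]

\begin{theorem}\label{t:main}
Let $S$ and $w$ be as in Section~\ref{sub:walks}.  Then
\[
\tau(S)\ge\tfrac13\bigl(\trel+\tau(\C)\bigr).
\]
\begin{enumerate}
\item[(a)] If $S$ acts faithfully on $L$, then
\[
\tau(S)\le\bigl(2880\log\abs\C+48\,\kappa(G)\bigr)\bigl(\trel+\tau(\C)\bigr).
\]
\item[(b)] If $S$ is a union of groups, then
$\tau(S)\le650\,\kappa(G)\,\trel\log\abs S$.
\end{enumerate}
\end{theorem}

Next let $S$ act on a set $\Omega$ with $n\ge2$ points, and suppose
that some element acts as a constant.  The \emph{coalescence time} $T$
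is the least $m$ such that $z_m$ is constant on~$\Omega$.  It is
almost surely finite, and so the walk on $\Omega$ has a unique
stationary distribution.  Let $Q$ be the matrix, indexed by ordered
pairs of distinct points, with entries
\[
Q\bigl((a,b),(a',b')\bigr)=\Pr\{x_1a=a',\ x_1b=b'\}.
\]
The row sums of $Q^m$ are the probabilities $\Pr\{z_ma\ne z_mb\}$.
Hence the spectral radius $\rho$ of $Q$ is less than~$1$.  By the
Perron--Frobenius theorem, $\rho$ is an eigenvalue of $w$ on the
module $\CC[\Omega\times\Omega]/\CC[\text{diagonal}]$.  Consequently
\begin{equation}\label{e:rho}
\rho\le\lambda.
\end{equation}

\begin{theorem}\label{t:coal}
With this notation,
\[
\frac15\Bigl(\tau(\Omega)+\frac1{1-\rho}\Bigr)\le\E T\le
360\Bigl(\tau(\Omega)+\frac1{1-\rho}\Bigr)\log n.
\]
\end{theorem}

For a system of $N$ particles, $\log n$ is proportional to~$N$.  Our
last theorem removes this factor, together with the term
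$1/(1-\rho)$, when the maps have fixed points.

\begin{theorem}\label{t:particles}
Let $\Omega=\Sigma^N$, where $\abs\Sigma=k\ge2$.  Suppose that each
$x\in S$ acts by
\[
x(c_1,\dots,c_N)=(x^1c_1,\dots,x^Nc_N)
\]
for some maps $x^i\colon\Sigma\to\Sigma$, each of which has a fixed
point.  If the walk on $\Omega$ has a unique stationary distribution,
then it coalesces, and
\[
\tfrac14\,\tau(\Omega)\le\E T\le52\,k^2(\log k)\,\tau(\Omega).
\]
\end{theorem}

The maps acting on different particles may be correlated in any way.
The fixed-point hypothesis holds whenever $S$ has no nontrivial
subgroups, since then $x^j=x^{j+1}$ for large~$j$.  It holds in
particular for the chamber walks on the arrangement of coordinate
hyperplanes, where $k=2$.

Section~\ref{sub:counter} shows that $\tau(\C)$ cannot be omitted from
Theorem~\ref{t:main}(a).  Section~\ref{sub:shift} shows that the
logarithms in Theorems \ref{t:main}(a) and~\ref{t:coal} have the right
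order.  Here are some further examples.

\begin{example}
Let $S$ be an $\mathcal R$-trivial monoid acting faithfully on its
kernel.  Then $G$ is trivial and the eigenvalues are explicit sums of
weights~\cite{ASST}.  The mixing time on chambers is bounded
in~\cite{ASST} by means of~$T_K$.  Theorem~\ref{t:coal} shows that
this bound loses at most a logarithm, apart from the explicit
term~$\trel$.
\end{example}

\begin{example}
Let $S$ consist of all four maps of a $2$-set.  Give weight
$\epsilon/2$ to each constant and $(1-\epsilon)/2$ to each
permutation.  Then $\tau(\C)=1$ and $\E T=\trel=1/\epsilon$.  So the
relaxation term is needed in Theorems \ref{t:main} and~\ref{t:coal},
and fixed points are needed in Theorem~\ref{t:particles}.
\end{example}

\begin{example}
Let $S=\{1,x,\dots,x^r\}$ with $x^{r+1}=x^r$, and let $w=x$.  Then $L$
is a point and $\trel=1$, while $\tau(S)=r$.  So faithfulness cannot
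be dropped from Theorem~\ref{t:main}(a).
\end{example}

\begin{example}
For $v,j\in\Sigma=\{0,\dots,k-1\}$, put $y_v(j)=v$ if $v\ge j$ and
$y_v(j)=j-1-v$ otherwise.  If $v$ is uniform, then $y_v(j)$ is uniform
for every~$j$.  Each $y_v$ either merges a given pair of points or
lowers its maximum.  Thus every product of $k-1$ of these maps is
constant, and every product has a fixed point.  But $y_0^{k-2}$ is not
constant.  Driving $N$ particles by independent uniform choices
of~$v$, we get $\tau(\Omega)=1$, while $T=k-1$ with probability
tending to~$1$ as $N\to\infty$.  So the constant in
Theorem~\ref{t:particles} must grow at least linearly with~$k$.
\end{example}

\section{Coalescence}\label{s:coal}

From the spectral radius $\rho$ one obtains a metric that the random
maps contract on average.  The usual argument of path
coupling~\cite{BuDy} would now bound $T$ in terms of the logarithm of
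the ratio of the largest to the smallest distance.  That logarithm can
be as large as a power of~$n$.  We show instead that only $O(\log n)$
scales of the metric are visible to the stationary distribution, and
that a pair of points passes through all the other scales at once.

\subsection{The visible scales}

The telescoping of ratios of volumes in the following proof is a
familiar device in the theory of metric embeddings; see, for example,
\cite{KLMN}.

\begin{lemma}\label{l:scales}
Let $(\Omega,D)$ be a finite metric space, and let $\pi$ be a
probability distribution on it with entropy~$H$.  There are an integer
$J\le16H$, radii
\[
0=R_0<R_1<\dots<R_J<R_{J+1}=\infty\qquad\text{with }R_{s+1}\ge16R_s,
\]
and sets $A_1,\dots,A_{J+1}$ with $\pi(A_s)\le1/16$, having the
following property.  If $R_{s-1}<D(a,b)\le R_s/64$, then $a\in A_s$ or
$b\in A_s$.
\end{lemma}

\begin{proof}
Write $B(a,r)$ for the closed ball, and put
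\[
h(r)=\sum_{\pi(a)>0}\pi(a)\log\frac{\pi(B(a,r))}{\pi(a)}
\qquad(0\le r\le\infty).
\]
This function is nondecreasing.  It equals $0$ for small $r$ and $H$
for large~$r$.  Let $j_1<\dots<j_J$ be the integers $j$ such that
$\lfloor16h(16^j)\rfloor>\lfloor16h(16^{j-1})\rfloor$.  Then
$J\le16H$.  Set $R_s=2\cdot16^{j_s}$ for $1\le s\le J$.

Fix $s$ with $1\le s\le J+1$, and put $r=R_{s-1}/2$ and $r'=R_s/32$.
Then $r\le r'$, and $\lfloor16h\rfloor$ has the same value at $r$ as
at~$r'$.  Hence $h(r')-h(r)<1/16$.  Let
\[
A_s=\{a:\pi(B(a,r'))\ge2\pi(B(a,r))\}.
\]
Each $a\in A_s$ contributes at least $\pi(a)$ to $h(r')-h(r)$, so
$\pi(A_s)<1/16$.

Suppose that $2r<D(a,b)\le r'/2$.  The balls $B(a,r)$ and $B(b,r)$ are
disjoint, and both of them lie in $B(a,r')\cap B(b,r')$.  The center
of the one with smaller measure therefore belongs to~$A_s$.
\end{proof}

\subsection{Contraction and mixing together}

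\begin{proposition}\label{p:pair}
Let $\epsilon=2^{-10}$, and let $D$ and $\pi$ be as in
Lemma~\ref{l:scales}.  Let $y$ be a random map of $\Omega$ such that,
for all $a$ and~$b$,
\[
\E D(ya,yb)\le\epsilon D(a,b)\qquad\text{and}\qquad
\tv{\operatorname{law}(ya)-\pi}\le\epsilon.
\]
If $y_1,y_2,\dots$ are independent copies of $y$, then
\[
\Pr\{y_t\cdots y_1a\ne y_t\cdots y_1b\}\le2^{32H-t}.
\]
\end{proposition}

\begin{proof}
Define the \emph{stage} of a pair $a\ne b$ to be the least $s$ with
$D(a,b)\le R_s$, and put $\Phi(a,b)=4^s$.  Put $\Phi(a,a)=0$.  We claim
that
\begin{equation}\label{e:drift}
\E\Phi(ya,yb)\le\tfrac12\Phi(a,b).
\end{equation}
Let $(a,b)$ have stage $s$, and write $D'=D(ya,yb)$ and
$\Phi'=\Phi(ya,yb)$.  We bound the contributions of three events,
which together cover all outcomes.

If $D'\le R_{s-1}$, then $\Phi'\le4^s/4$.

If $R_{s-1}<D'\le R_s/64$, then $\Phi'=4^s$ and one of $ya,yb$ lies
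in~$A_s$.  This event has probability at most $2(1/16+\epsilon)$.

If $D'>R_s/64$, which requires $s\le J$, then
$\Phi'\le4^s\cdot64D'/R_s$.  This is clear if the new stage is at
most~$s$.  If the new stage is $s+i$ with $i\ge1$, it follows from
$D'>R_{s+i-1}\ge16^{i-1}R_s$.  Since $\E D'\le\epsilon R_s$, this event
contributes at most $64\epsilon\cdot4^s$.

Altogether $\E\Phi'\le(1/4+1/8+66\epsilon)4^s<4^s/2$, which
proves~\eqref{e:drift}.  On distinct pairs we have
$4\le\Phi\le4^{J+1}$.  Iterating \eqref{e:drift}, we find that the
probability in question is at most $4^J2^{-t}\le2^{32H-t}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:coal}}

Write $\tau=\tau(\Omega)$.  Comparing the chain started at $a$ with a
stationary chain driven by the same maps gives
\begin{equation}\label{e:coupling}
\delta_\Omega(m)\le\Pr\{T>m\}\le\frac{\E T}{m+1}.
\end{equation}
Hence $\tau\le4\,\E T$.  Also, $\Pr\{T>m\}$ is at least the largest row
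sum of~$Q^m$, which is at least~$\rho^m$.  Hence
$\E T\ge1/(1-\rho)$.  This proves the lower bound.

For the upper bound, let $\epsilon=2^{-10}$ and
\[
m=10\tau+\Bigl\lceil\frac7{1-\rho}\Bigr\rceil
\le10\Bigl(\tau+\frac1{1-\rho}\Bigr).
\]
Then $\delta_\Omega(m)\le\epsilon$ by \eqref{e:submult}, and
$\rho^m\le e^{-7}<\epsilon$.  The series
\[
D(a,b)=\sum_{t\ge0}\epsilon^{-t}\Pr\{z_{tm}a\ne z_{tm}b\}
\]
therefore converges.  Each term satisfies the triangle inequality, and
the first term is the discrete metric, so $D$ is a metric.  Shifting
the index gives $\E D(z_ma,z_mb)\le\epsilon D(a,b)$.

Thus Proposition~\ref{p:pair} applies to $y=z_m$ and the stationary
distribution, whose entropy is at most $\log n$.  Fixing $a$ and
summing over $b$, we obtain $\Pr\{T>tm\}\le n^{33}2^{-t}$.  Hence
\[
\E T\le m\sum_{t\ge0}\min(1,n^{33}2^{-t})\le m(33\log n+3)\le36\,m\log n.
\]
This completes the proof.\qed

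\section{From chambers to the ideal}\label{s:cover}

This section is devoted to the following estimate.

\begin{proposition}\label{p:cover}
We have $\tau(L)\le16\,\kappa(G)\bigl(\trel+\tau(\C)\bigr)$.
\end{proposition}

The idea is that a matrix can be slow without having large eigenvalues
only if it has many singular values near~$1$.  A chain that covers a
rapidly mixing chain has few of them in each representation of the
covering group.

\subsection{Operators with few large singular values}

We write $s_1(M)\ge s_2(M)\ge\cdots$ for the singular values of an
operator~$M$, extended by zeros.

\begin{lemma}\label{l:rank}
Let $M$ be a contraction of a finite-dimensional Hilbert space, and let
$k\ge2$.  Suppose that $s_k(M)\le(8k)^{-3k}$ and that the spectral
radius of $M$ is less than $1/(8k)$.  Then $\norm{M^k}\le1/2$.
\end{lemma}

\begin{proof}
Write $M=F+R$, where $F$ is a contraction of rank less than $k$ and
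$\norm R\le(8k)^{-3k}$.  Then $F$ is annihilated by a polynomial
$q(\zeta)=\prod_{i=1}^k(\zeta-\mu_i)$, each root of which is $0$ or an
eigenvalue of~$F$.  Choose $t\in[1/(8k),1/(4k)]$ at distance at least
$1/(32k^2)$ from all the numbers~$\abs{\mu_i}$.  For $\abs\zeta=t$ we
have
\[
q(\zeta)(\zeta-F)^{-1}=\sum_{i=1}^k\prod_{j<i}(F-\mu_j)\prod_{j>i}(\zeta-\mu_j),
\]
and therefore
\[
\norm{(\zeta-F)^{-1}}\le k2^{k-1}(32k^2)^k<(8k)^{3k}.
\]
It follows that $F+\theta R$ has no eigenvalue of modulus $t$ for
$0\le\theta\le1$.  So $F$ and $M$ have the same number of eigenvalues
outside the circle $\abs\zeta=t$, namely none.  Hence
$\abs{\mu_i}\le1/(4k)$ for all~$i$.  The equation $q(F)=0$ now gives
\[
\norm{F^k}\le\Bigl(1+\frac1{4k}\Bigr)^k-1<0.3.
\]
Finally, $\norm{M^k-F^k}\le k\norm R<0.2$.
\end{proof}

\subsection{One step of a subnormal series}

Let $\pi$ be the stationary distribution on~$L$.  It is positive, and
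by uniqueness it is invariant under~$G$.  The operator
\[
(Pf)(a)=\sum_xw_xf(xa)
\]
is a contraction of $L^2(\pi)$ that commutes with~$G$.  By
irreducibility, its eigenvalues on functions of mean zero are different
from~$1$, so they have modulus at most~$\lambda$.  For a subgroup $U$
of~$G$, let $V(U)$ be the space of $U$-invariant functions of mean
zero.

\begin{lemma}\label{l:layer}
Let $U'\lhd U\le G$, and suppose that the irreducible representations
of $U/U'$ have degree at most~$d$.  If $\lambda^m\le1/2$ and $P^m$ has
norm at most $1/2$ on $V(U)$, then $P^{2^{13}d^6m}$ has norm at most
$1/2$ on $V(U')$.
\end{lemma}

\begin{proof}
For a nontrivial irreducible unitary representation $\sigma$ of
$U/U'$, let $V_\sigma$ be the space of functions $f$ on~$L$, with
values in the space of~$\sigma$, such that $f(au)=\sigma(u)^{-1}f(a)$
for $u\in U$.  The components of such a function have mean zero.  The
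isotypic decomposition identifies $V(U')$, compatibly with~$P$, with
the orthogonal sum of $V(U)$ and copies of the spaces~$V_\sigma$.  So
it suffices to treat one~$V_\sigma$.  Let $A$ be the operator $P^m$ on
it, and put $k=2d$.  We claim that
\begin{equation}\label{e:sk}
s_k(A)^2\le1-\frac1{8k^2}.
\end{equation}

We begin with a computation.  Let $\xi$ be uniform on the unit sphere
of~$\CC^k$, and let $F$ be a matrix with $k$ columns, rank at
most~$d$, and Hilbert--Schmidt norm~$1$.  The random variable
$X=\abs{F\xi}^2$ has the same law as $\sum_{i\le d}p_i\abs{\xi_i}^2$
for some probability vector~$(p_i)$.  Thus $0\le X\le1$, and
\[
\E X=\frac1k,\qquad
\E X^2=\frac{1+\sum p_i^2}{k(k+1)}\ge\frac{k+2}{k^2(k+1)}.
\]
Squaring is $2$-Lipschitz on $[0,1]$, so
$4\Var\sqrt X\ge\Var X\ge1/(k^2(k+1))$.  It follows that
\begin{equation}\label{e:sphere}
\bigl(\E\abs{F\xi}\bigr)^2\le\frac{1-\gamma}k,\qquad
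\text{where }\gamma=\frac1{4k(k+1)}\ge\frac1{6k^2}.
\end{equation}

In proving \eqref{e:sk} we may assume that $\dim V_\sigma\ge k$.  Let
$f_1,\dots,f_k$ be orthonormal right singular vectors of $A$ for its
$k$ largest singular values, and put $f=\sum\xi_if_i$.  Apply
\eqref{e:sphere}, suitably scaled, to the matrix with columns $f_i(a)$
at each point~$a$.  Integrating against $\pi$ and using the
Cauchy--Schwarz inequality, we get $\E\norm f_1\le\sqrt{1-\gamma}$.
Fix $\xi$ such that $\norm f_1^2\le1-\gamma$.  Note that $\norm f_2=1$
and $\norm{Af}_2\ge s_k(A)$.

The scalar function $\abs f$ is $U$-invariant, and it satisfies the
diamagnetic inequality $\abs{Af}\le P^m\abs f$.  Splitting $\abs f$
into its mean and an element of $V(U)$, we find
\[
s_k(A)^2\le\norm f_1^2+\tfrac14\bigl(1-\norm f_1^2\bigr)\le1-\tfrac34\gamma.
\]
This proves~\eqref{e:sk}.

Now let $j=70k^5$.  Passing to the $k$th exterior power gives
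\[
s_k(A^j)^k\le\norm{\textstyle\bigwedge^kA}^j\le s_k(A)^j\le e^{-j/(16k^2)}.
\]
Since $\ln(8k)\le1.4k$ for $k\ge2$, this implies
$s_k(A^j)\le(8k)^{-3k}$.  The spectral radius of $A^j$ is at most
$2^{-j}<1/(8k)$.  Lemma~\ref{l:rank} gives $\norm{A^{jk}}\le1/2$, and
$jk=4480d^6\le2^{13}d^6$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:cover}}

Let
\[
m=4\tau(\C)+\lceil\trel\rceil\le4\bigl(\trel+\tau(\C)\bigr).
\]
Then $\lambda^m\le1/2$ and $\delta_\C(m)\le1/16$.  On functions
on~$\C$, the operator $f\mapsto P^mf-\int f\,d\pi$ has norm at most
$1/8$ in $L^\infty$ and at most $2$ in~$L^1$.  By interpolation, $P^m$
has norm at most $1/2$ on $V(G)$.  Apply Lemma~\ref{l:layer} along a
series that attains the minimum in the definition of~$\kappa(G)$.  We
conclude that $P^{m'}$ has norm at most $1/2$ on all functions of mean
zero, where
\[
m'=\frac{\kappa(G)}{\log(2\abs G)}\,m.
\]

It remains to return to total variation, and we must do so without
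paying for the smallest value of~$\pi$.  Let $\nu$ be the distribution
on $L$ after $m$ steps from any starting point.  On each chamber where
$\nu$ has more mass than~$\pi$, scale $\nu$ down so that the two
masses agree.  This writes $\nu=\nu_1+\nu_2$ with $\nu_1,\nu_2\ge0$,
where $\nu_2$ has mass at most $1/16$.  Since $\pi$ is uniform on each
chamber, the density of $\nu_1$ with respect to $\pi$ is at
most~$\abs G$.  Its $L^2$-norm is therefore at most $\abs G^{1/2}$.

After $jm'$ further steps, the total variation distance from $\pi$ is
thus at most $1/16+2^{-j-1}\abs G^{1/2}$.  This is less than $1/4$ for
$j=\lceil2+\frac12\log\abs G\rceil$.  Hence
\[
\tau(L)\le m+jm'\le4\log(2\abs G)\,m'=4\kappa(G)\,m,
\]
as required.\qed

\section{Proof of the main theorem}\label{s:proof}

The lower bound in Theorem~\ref{t:main} follows from
$\tau(\C)\le\tau(S)$ and $\trel\le2\tau(S)$.  For the upper bounds,
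Lemma~\ref{l:first} and Proposition~\ref{p:cover} give
\begin{equation}\label{e:both}
\tau(S)\le8\,\E T_K+48\,\kappa(G)\bigl(\trel+\tau(\C)\bigr).
\end{equation}

\subsection{Faithful actions}

By Lemma~\ref{l:constant}, $T_K$ is the coalescence time on~$\C$.  It
is $0$ if there is only one chamber.  Otherwise Theorem~\ref{t:coal}
and \eqref{e:rho} give
\[
\E T_K\le360\bigl(\trel+\tau(\C)\bigr)\log\abs\C.
\]
Substituting in \eqref{e:both} proves part~(a).

\begin{remark}
If one keeps $\tau(L)$ instead of applying
Proposition~\ref{p:cover}, the group disappears from the estimate:
\[
\tfrac13\bigl(\trel+\tau(L)\bigr)\le\tau(S)\le
\bigl(3+2880\log\abs\C\bigr)\bigl(\trel+\tau(L)\bigr).
\]
This holds for every monoid acting faithfully on~$L$, with no
restriction on~$G$.
\end{remark}

\subsection{Unions of groups}

Here we bound $T_K$ as in~\cite{Br}.  By Clifford's theorem
\cite[Section~4.2]{CP}, a union of groups is a semilattice of
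completely simple semigroups.  Thus there is a surjection
$\supp\colon S\to\Lambda$ onto a finite lattice, with
$\supp xy=\supp x\vee\supp y$, and the fiber over the largest element
$\hat1$ is~$K$.

For $X<\hat1$, the indicator function of $\{x:\supp x\le X\}$ is a
one-dimensional representation of~$S$.  Its value $\lambda_X$ on $w$
is less than~$1$, because the support of $w$ generates~$S$.  Hence
$\lambda_X\le\lambda$, and
\[
\Pr\{T_K>m\}\le\sum_{X<\hat1}\lambda_X^m\le\abs S\lambda^m.
\]
Summing over $m$ gives
$\E T_K\le\trel(\ln\abs S+2)\le3\,\trel\log\abs S$.  The elements of
$K$ are constant on~$\C$, so \eqref{e:coupling} gives
$\tau(\C)\le12\,\trel\log\abs S$.  Substituting in \eqref{e:both}
proves part~(b), and the proof of Theorem~\ref{t:main} is
finished.\qed

\section{Many particles}\label{s:particles}

We turn to Theorem~\ref{t:particles}.  If the walk is started from a
random configuration, then the particles whose maps have a second
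fixed point form a set hidden in noise.  Mixing says that this set
cannot be detected.  We deduce that two independent sets of this kind
are unlikely to meet.

\subsection{Undetectable sets are disjoint}

Miller and Peres~\cite{MP} showed that a planted set cannot be
detected if an exponential moment of the intersection of two
independent copies is close to~$1$.  We need a statement in the
opposite direction.  Conditioning on the observed set, as we do below,
is also the method of~\cite{MNSZ}.

\begin{lemma}\label{l:planted}
Let $A,V,V'$ be independent random subsets of $\{1,\dots,N\}$, where
$A$ contains each element independently with probability
$p\in(0,1/2]$.  Suppose that the laws of $A\cup V$ and $A\cup V'$ are
both within $\epsilon$ of the law of $A$ in total variation.  Then
$\Pr\{V\cap V'\ne\emptyset\}\le5\epsilon$.
\end{lemma}

\begin{proof}
For fixed sets $v'\subseteq B$, define
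\begin{align*}
f(B)&=\E\bigl[p^{-\abs V};\ V\subseteq B\bigr],\\
g(v',B)&=\E\bigl[p^{-\abs{V\setminus v'}};\ V\subseteq B\bigr],\\
g_1(v',B)&=\E\bigl[p^{-\abs{V\setminus v'}};\ V\subseteq B,\ V\cap v'\ne\emptyset\bigr].
\end{align*}
Then $f$ is the density of the law of $A\cup V$ with respect to that
of~$A$.  Let $\mu$ be the law of $(V',A\cup V')$.  Then $g$ is the
density of the law of $(V',A\cup V\cup V')$ with respect to~$\mu$, and
\[
\Pr\{V\cap V'\ne\emptyset\}=\int g_1\,d\mu.
\]
Clearly $g_1\le g$.  Since $1/p\ge2$, we also have $f\ge g+g_1$.
Therefore
\[
g_1\le\min(g,f-g)\le\abs{g-1}+\min(1,\abs{f-1}).
\]
The pairs $(V',A\cup V\cup V')$ and $(V',A\cup V')$ are obtained from
$A\cup V$ and $A$ by the same random operation.  Hence
$\int\abs{g-1}\,d\mu\le2\epsilon$.  The remaining term is a function
of $B$ with values in $[0,1]$.  Its mean is at most $2\epsilon$ when
$B=A$, and hence at most $3\epsilon$ when $B=A\cup V'$.
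\end{proof}

\subsection{Proof of Theorem~\ref{t:particles}}

The lower bound follows from~\eqref{e:coupling}.  For the upper bound,
put
\[
m=\lceil12\log k\rceil\,\tau(\Omega)\le13(\log k)\,\tau(\Omega),
\]
so that $\delta_\Omega(m)\le\epsilon=k^{-12}$.

Let $z$ be the product of a fixed number, at least~$m$, of consecutive
steps.  Let $f_i\ge1$ be the number of fixed points of~$z^i$.  Choose
$c\in\Sigma^N$ uniformly and independently of~$z$, and consider the
agreement set
\[
B=\{i:(zc)_i=c_i\}.
\]
The law of $(c,zc)$ is within $\epsilon$ of that of an independent
pair with marginals uniform and~$\pi$.  So the law of $B$ is within
$\epsilon$ of the law of the set $A$ of Lemma~\ref{l:planted}, with
$p=1/k$.

On the other hand, given $z$, the events $i\in B$ are independent and
have probabilities~$f_i/k$.  Thus $B$ has the law of $A\cup V$, where
$V$ is independent of $A$ and, given~$z$, contains each $i$
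independently with probability $(f_i-1)/(k-1)$.

Let $z'$ be a second such product, formed from a disjoint set of steps,
and define $V'$ in the same way.  If $z^i$ and $z'^{\,i}$ both have at
least two fixed points, then $i\in V\cap V'$ with conditional
probability at least~$k^{-2}$.  Lemma~\ref{l:planted} therefore gives
\begin{equation}\label{e:twofixed}
\Pr\{\text{for some $i$, both $z^i$ and $z'^{\,i}$ have two or more fixed points}\}
\le5k^2\epsilon.
\end{equation}

Put $r=k(k-1)$, and suppose that $T>2rm$.  Then for some particle $i$
there are two starting positions whose trajectories remain distinct up
to time~$2rm$.  There are only $r$ ordered pairs of distinct
positions.  So the same ordered pair occurs at two of the times
$0,m,\dots,rm$, and the product of the steps between these times has
two fixed points in coordinate~$i$.  The same happens among the times
$rm,(r+1)m,\dots,2rm$.

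There are $\binom{r+1}2^2\le k^8/4$ ways to choose the two intervals.
By~\eqref{e:twofixed},
\[
\Pr\{T>2rm\}\le\tfrac54k^{10}\epsilon<\tfrac12.
\]
Successive blocks of $2rm$ steps are independent, and coalescence in
any one of them suffices.  Hence
$\E T\le4rm\le52\,k^2(\log k)\,\tau(\Omega)$.\qed

\end{document}
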